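\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coh}{coh}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}

\title[Connective dg algebras and projective bundles]{Proper connective
differential graded algebras and towers of projective bundles}
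\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Raedschelders and
Stevenson that a proper connective dg algebra $A$ has a geometric realization
on a smooth projective scheme with a full exceptional collection. The scheme
and the embedding are built together, by a single induction on the dimension
of the cohomology of $A$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Through its category of perfect complexes a dg algebra can be viewed as a
noncommutative space, and one would like to know when such a space sits inside
a commutative one. Orlov's notion of a \emph{geometric realization} makes the
question precise, and over an algebraically closed field he constructed a
realization for every finite dimensional algebra \cite{Orl16}. For dg algebras
it is not enough that the cohomology be finite dimensional, as an example of
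Efimov shows \cite[\S5]{Efi20}.

Let $k$ be an algebraically closed field, and let $A$ be a dg algebra over $k$
which is proper and connective: $\sfH^*(A)$ is finite dimensional and vanishes
in positive degrees. Raedschelders and Stevenson \cite[Theorem~3.10]{RS22}
proved that there is an embedding, induced by a dg functor,
\[
\Perf A \hookrightarrow \Db(\coh X),
\]
with $X$ smooth, projective and possessing a full exceptional collection. Our
aim is to give a simpler proof of this result, which appears below as
Theorem~\ref{thm:main}.

The earlier routes to the theorem have two stages. The first embeds $\Perf A$
in an abstract dg category with a full exceptional collection. In \cite{RS22}
this is done by filtering a minimal $A_\infty$-model and forming its Auslander
$A_\infty$-category. One can instead use the minimal model to produce a finite
dimensional dg model \cite[Appendix~A]{Goo24} and apply Orlov's dg Auslander
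construction \cite{Orl20}. One can also use Hanihara's recent derived version
of Iyama's rejective chains \cite[\S6]{Han26}. In each case the second stage is
Orlov's theorem that such a dg category is geometric
\cite[Theorem~5.8]{Orl16}, which is proved by a further induction.

We use none of these results, and we need no $A_\infty$-structures, radical
filtrations or gluing of dg categories. We construct directly a complex of
sheaves $E$ on which $A$ acts, with $\sfH^*(A)\cong\Hom^*(E,E)$. A simple
submodule of the lowest cohomology of $A$ exhibits $A$ as one corner of a
$2\times2$ matrix algebra. The other corner is $k$, and dividing out by it
leaves an algebra $B$ with less cohomology than $A$. We realize $k$ by a line
bundle and $B$ by induction, and $E$ is an extension of the two. To have the
right extension available, we prove a relative statement in which the
projection of $E$ to a given base is prescribed
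(Proposition~\ref{prop:relative}). Apart from the formalism of derived
categories, the inputs are Schur's lemma and the standard facts on projective
bundles.

Two of the ingredients are adapted from earlier work. Realizing one
exceptional object by the tautological line bundle of a projective bundle is
Orlov's idea (\cite[Theorem~5.8]{Orl16}, \cite[\S2.2]{Orl15}), and
Lemma~\ref{lem:field} is a variant of his inductive step; for the passage from
complexes to vector bundles compare also \cite[Theorem~5.9]{ES08}. The matrix
algebra of Lemma~\ref{lem:matrix} is an endomorphism algebra in the style of
Auslander \cite{Aus71}, truncated as in \cite{Han26}, and the ideal we divide
out is a dg analogue of the heredity ideals of \cite{DR89}. What is new, as far
as we know, is the relative induction that joins these two ingredients.

Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:real} contains the
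proof, followed by some remarks and an example.

\section{Preliminaries and conventions}\label{sec:prelims}

Gradings are cohomological, the Koszul sign rule is in force, and an unadorned
$\otimes$ is taken over $k$. For a dg algebra $\Lambda$, we write
$\Perf\Lambda$ for the triangulated category of perfect right dg modules. We
abbreviate $\Db(\coh X)$ to $\Db(X)$ and put
$\Hom^*(G,G')=\bigoplus_i\Hom(G,G'[i])$.

Let $V$ be a vector bundle of rank at least $2$ on $X$, and let
$\pi\colon\PP(V)\to X$ be the bundle of lines, with tautological sequence
$0\to\cO(-1)\to\pi^*V\to\cQ\to0$. Then
\begin{equation}\label{eq:pb}
\mathbf{R}\pi_*\cO=\cO,\qquad \mathbf{R}\pi_*\cO(-1)=0,\qquad
\mathbf{R}\pi_*\cQ^\vee=0,
\end{equation}
the last because $V^\vee\to\mathbf{R}\pi_*\cO(1)$ is an isomorphism. If $X$ is
smooth and projective and $\Db(X)$ has a full exceptional collection, the same
holds for $\PP(V)$ \cite[\S2]{Orl92}. A \emph{tower} $Y\to X$ is a composite of
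finitely many such projective bundles, and we call $X$ a \emph{tower} if
$X\to\Spec k$ is one. A tower $X$ is thus a smooth projective variety with a
full exceptional collection and with $\sfH^*(X,\cO)=k$.

Pullback along a tower $Y\to X$ is exact, and by \eqref{eq:pb} it is fully
faithful on derived categories. We omit it from the notation and regard
$\Db(X)$ as a subcategory of $\Db(Y)$. Its orthogonals are the thick
subcategories
\[
X^\perp=\{G\mid\Hom^*(\Db(X),G)=0\},\qquad
{}^\perp X=\{G\mid\Hom^*(G,\Db(X))=0\}.
\]
They are preserved by further pullback, and for towers $Y\to X'\to X$ we have
$X'^\perp\subseteq X^\perp$ and ${}^\perp X'\subseteq{}^\perp X$. On $\PP(V)$,
\eqref{eq:pb} and the projection formula show that $\cO(-1)\in X^\perp$, and
that $\cQ$ and $G(1)$ lie in ${}^\perp X$ for every $G\in\Db(X)$.

A \emph{$\Lambda$-complex} on $X$ is a complex of quasi-coherent sheaves with
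an $\cO_X$-linear left dg action of $\Lambda$. Inverting quasi-isomorphisms
gives a triangulated category, and $\Db(X,\Lambda)$ denotes its full
subcategory of objects with bounded coherent cohomology. In particular
$\Db(X,k)\simeq\Db(X)$. When applied to $\Lambda$-complexes, $\Hom^*$ and the
orthogonals \emph{always refer to the underlying objects of $\Db(X)$}.

For a right dg module or a bimodule $P$ we take $P\Lotimes_\Lambda E$ to be the
bar complex $\bigoplus_{p\geq0}P\otimes\Lambda^{\otimes p}\otimes E[p]$. Each
$E\in\Db(X,\Lambda)$ gives an exact functor
$-\Lotimes_\Lambda E\colon\Perf\Lambda\to\Db(X)$, and hence maps
\[
\alpha_E(P)\colon\ \sfH^*(P)=\Hom^*(\Lambda,P)\longrightarrow
\Hom^*(E,P\Lotimes_\Lambda E).
\]
The modules $P$ for which $\alpha_E(P)$ is bijective form a thick subcategory.
If $f\in\Lambda$ is a closed idempotent of degree $0$, then
$\alpha_E(f\Lambda)$ sends a cocycle $x\in f\Lambda$ to multiplication by $x$,
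viewed as a map $E\to fE$. Morphisms in $\Db(X,\Lambda)$ commute with these
multiplications.

Finally, the truncation $\tau_{\leq0}\Lambda$ is always a dg subalgebra. If
$\Lambda^{>0}=0$, then the truncation $\tau_{\geq m}G=G/(G^{<m}+dG^{m-1})$ of a
$\Lambda$-complex is again a $\Lambda$-complex, and $\tau_{\geq m}\Lambda$ is a
quotient dg algebra.

\medskip
\noindent\textbf{Standing assumptions:} the field $k$ is algebraically closed,
and all schemes are towers. The dg algebra $A$ is proper and satisfies
$A^{>0}=0$. This covers all proper connective dg algebras, since for them
$\tau_{\leq0}A\to A$ is a quasi-isomorphism.

\section{Geometric realizations (by induction)}\label{sec:real}

We use the definition adopted in \cite{RS22}, which goes back to Orlov.

\begin{defn}
A \emph{geometric realization} of $A$ is a fully faithful functor
$\Perf A\to\Db(X)$, with $X$ smooth and projective, which is induced by a dg
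functor between dg enhancements.
\end{defn}

The induction runs on the following relative notion.

\begin{defn}
Let $\Lambda$ be a dg algebra and let $M\in\Db(X,\Lambda)$. A
\emph{realization of $\Lambda$ over $M$} consists of a tower $Y\to X$ and a
morphism $E\to M$ in $\Db(Y,\Lambda)$ such that:
\begin{enumerate}
\item[(R1)] $E$ lies in $X^\perp$;
\item[(R2)] the cone of $E\to M$ lies in ${}^\perp X$;
\item[(R3)] $\alpha_E(\Lambda)\colon\sfH^*(\Lambda)\to\Hom^*(E,E)$ is
bijective.
\end{enumerate}
\end{defn}

We first treat $\Lambda=k$. We then relate $A$ to $k$ and to a smaller algebra,
and put the two steps together.

\subsection{The ground field}

\begin{lem}\label{lem:field}
For every $U\in\Db(X)$ there is a realization $L\to U$ of $k$ in which $L$ is a
shift of a line bundle.
\end{lem}

\begin{proof}
Represent $U$ by a complex of vector bundles $U^a\to\cdots\to U^b$. After
adding a contractible complex we may assume that the ranks sum to at least $2$.
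If $a<b$, pass to $X\times\PP^1$, where $\cO$ is a subbundle of
$\cO(1)^{\oplus2}$, and let $U'$ be the fibre of the composite
\[
U\longrightarrow U^a[-a]\longrightarrow U^a(1)^{\oplus2}[-a].
\]
The cone of $U'\to U$ lies in ${}^\perp X$. Explicitly, $U'$ is the complex
\[
U^a\longrightarrow U^{a+1}\oplus U^a(1)^{\oplus2}\longrightarrow U^{a+2}
\longrightarrow\cdots\longrightarrow U^b,
\]
whose first arrow is the inclusion of a subbundle. Dividing out by $U^a$ and
its image, we represent $U'$ by vector bundles in degrees $a+1,\dots,b$, with
the same total rank as before.

After $b-a$ such steps we have a tower over $X$, a vector bundle $V$ of rank at
least $2$ on it, and a morphism $V[-b]\to U$ with cone in ${}^\perp X$. On
$Y=\PP(V)$ take the composite $L=\cO(-1)[-b]\to V[-b]\to U$. Conditions (R1)
and (R2) hold because $\cO(-1)\in X^\perp$ and $\cQ\in{}^\perp X$, and (R3)
holds because $\sfH^*(Y,\cO)=k$.
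\end{proof}

\subsection{Removing part of the socle}

\begin{lem}\label{lem:matrix}
Suppose that $\sfH^*(A)\neq0$. There are a proper dg algebra $\Gamma$ with
$\Gamma^{>0}=0$ and complementary idempotents $e,f\in\Gamma^0$ such that:
\begin{enumerate}
\item there is a quasi-isomorphism of dg algebras $A\to e\Gamma e$;
\item $f\Gamma f=k$, and $\Gamma f$ and $f\Gamma$ are finite dimensional with
zero differential;
\item the quotient $B=\Gamma/\Gamma f\Gamma$ has $\dim\sfH^*(B)<\dim\sfH^*(A)$,
and multiplication gives an exact sequence of dg $\Gamma$-bimodules
\begin{equation}\label{eq:ses}
0\longrightarrow\Gamma f\otimes f\Gamma\longrightarrow\Gamma\longrightarrow B
\longrightarrow0.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Let $-n$ be the lowest degree in which $A$ has cohomology, and put
$\bar A=\tau_{\geq-n}A$, so that $A\to\bar A$ is a quasi-isomorphism. The
cocycles of degree $-n$ form a finite dimensional dg ideal $Z\cong\sfH^{-n}(A)$
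of $\bar A$. Choose a simple right submodule $W\subseteq Z$. By Schur's lemma
$\End_{\bar A}(W)=k$. Truncate the ordinary (underived) dg endomorphism algebra
of $\bar A\oplus W$ to obtain
\[
\Gamma=\tau_{\leq0}\End_{\bar A}(\bar A\oplus W)=
\begin{pmatrix}\bar A&N\\ W&k\end{pmatrix}.
\]
As $\bar A$ vanishes below the degree of $W$, the entry
$N=\tau_{\leq0}\Hom_{\bar A}(W,\bar A)$ is the finite dimensional space
$\Hom_{\bar A}(W,Z)$, placed in degree $0$. Let $e$ and $f$ be the projections
onto $\bar A$ and $W$. Then (1) and (2) are clear.

The map $\Gamma f\otimes f\Gamma\to\Gamma$ is bijective in three of the four
entries, and in the remaining one it is the evaluation map
$N\otimes W\to\bar A$. This is injective. Otherwise its kernel would contain a
simple submodule, necessarily of the form $\varphi\otimes W$ with
$0\neq\varphi\in N$, and then $\varphi(W)=0$. The image $I$ of evaluation
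satisfies $W\subseteq I\subseteq Z$, so $B=\bar A/I$ has
$\dim\sfH^*(B)=\dim\sfH^*(A)-\dim I<\dim\sfH^*(A)$.
\end{proof}

\begin{lem}\label{lem:extend}
With $\Gamma$ as above, every object of $\Db(X,A)$ is isomorphic to $eM$ for
some $M\in\Db(X,\Gamma)$.
\end{lem}

\begin{proof}
Let $M_0\in\Db(X,A)$ have cohomology in degrees $[m,c]$, and consider the
$\Gamma$-complex $G=\Gamma e\Lotimes_AM_0$. Then
$eG=e\Gamma e\Lotimes_AM_0\cong M_0$. Filter the bar complex $G$ by the number
$p$ of factors $A$. The $p$th subquotient has cohomology
\[
\sfH^*(\Gamma e)\otimes\sfH^*(A)^{\otimes p}\otimes\sfH^*(M_0)[p],
\]
which is coherent and lies in degrees $\leq c-p$. Only finitely many $p$
contribute to any one degree, so each $\sfH^i(G)$ is coherent, and it vanishes
for $i>c$. Hence $M=\tau_{\geq m}G$ lies in $\Db(X,\Gamma)$, and
$eM=\tau_{\geq m}eG\cong M_0$.
\end{proof}

\subsection{Constructing the realization}

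\begin{prop}\label{prop:relative}
For every tower $X$, the dg algebra $A$ has a realization over every object of
$\Db(X,A)$.
\end{prop}

\begin{proof}
We induct on $\dim\sfH^*(A)$. If it is zero, then every $A$-complex is acyclic
and we take $Y=X$ and $E=0$. Otherwise let $\Gamma$ and $B$ be as in
Lemma~\ref{lem:matrix}. If $E\to M$ is a realization of $\Gamma$, then
$eE\to eM$ is a realization of $A$: conditions (R1) and (R2) pass to direct
summands, and (R3) passes to the corner $e\Gamma e$. By Lemma~\ref{lem:extend}
it therefore suffices to realize $\Gamma$ over a given $M\in\Db(X,\Gamma)$.

\smallskip
\emph{The corner $f\Gamma f=k$.} Lemma~\ref{lem:field}, applied to $fM$, gives
a tower $X'\to X$ and a triangle $L\to fM\to Q$ in $\Db(X')$ with
\[
L\in X^\perp,\qquad Q\in{}^\perp X,\qquad\Hom^*(L,L)=k.
\]
For $G\in\Db(X')$ put $G^\sharp=\Hom_k(f\Gamma,G)$, with the left action of
$\Gamma$ induced by its right action on $f\Gamma$. This is a finite sum of
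shifts of $G$, we have $fG^\sharp=G$, and multiplication by $x\in f\Gamma$ is
the map $G^\sharp\to G$ given by evaluation at $x$. The action of $f\Gamma$ on
$M$ defines a $\Gamma$-linear map $M\to(fM)^\sharp$. Compose it with
$(fM)^\sharp\to Q^\sharp$ and complete to a triangle in $\Db(X',\Gamma)$,
\begin{equation}\label{eq:F}
Q^\sharp[-1]\xrightarrow{\ \partial\ }F\longrightarrow M\longrightarrow
Q^\sharp.
\end{equation}
Multiplication by $f$ turns the last arrow back into $fM\to Q$, so we may
identify $fF$ with $L$. Since $L\in X^\perp$, composition with $f\partial$ and
with $\partial$ gives isomorphisms
\begin{align*}
k=\Hom^*(L,L)&\cong\Hom^*(Q[-1],L),\\
\Hom^*(F,L)&\cong\Hom^*(Q^\sharp[-1],L)=f\Gamma\otimes\Hom^*(Q[-1],L).
\end{align*}
The first says that $f\partial$ is a basis of $\Hom^*(Q[-1],L)$. As $\partial$
is $\Gamma$-linear, the second takes multiplication by a homogeneous
$x\in f\Gamma$ to $\pm x\otimes f\partial$. Thus
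\begin{equation}\label{eq:row}
\alpha_F(f\Gamma)\colon f\Gamma\longrightarrow\Hom^*(F,L)
\quad\text{is bijective.}
\end{equation}

\smallskip
\emph{The quotient $B$.} Put $M'=B\Lotimes_\Gamma F$. Tensoring \eqref{eq:ses}
with $F$ gives a triangle of $\Gamma$-complexes
$\Gamma f\otimes L\to F\to M'$, so $M'$ lies in $\Db(X',B)$. By induction there
are a tower $Y\to X'$ and a triangle $E'\to M'\to C'$ in $\Db(Y,B)$ with
\[
E'\in X'^\perp,\qquad C'\in{}^\perp X',\qquad
\alpha_{E'}(B)\colon\sfH^*(B)\xrightarrow{\ \sim\ }\Hom^*(E',E').
\]
Regard $E'$ and $C'$ as $\Gamma$-complexes killed by $f$, and let $E$ be the
fibre of the composite $F\to M'\to C'$. The octahedral axiom gives triangles in
$\Db(Y,\Gamma)$,
\begin{equation}\label{eq:E}
E\xrightarrow{\ g\ }F\longrightarrow C',\qquad\qquad
\Gamma f\otimes L\longrightarrow E\xrightarrow{\ h\ }E'.
\end{equation}

We claim that $E\to F\to M$ is a realization of $\Gamma$. The second triangle
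gives (R1), since $L$ and $E'$ lie in $X^\perp$. By the first triangle and
\eqref{eq:F}, the cone of $E\to M$ is an extension of $Q^\sharp$ by $C'$, and
this gives (R2). For (R3), the sequence \eqref{eq:ses} shows that it is enough
for $\alpha_E(f\Gamma)$ and $\alpha_E(B)$ to be bijective.

Since $fC'=0$ and $\Hom^*(C',L)=0$, the map $g$ induces isomorphisms
$fE\cong L$ and $\Hom^*(F,L)\cong\Hom^*(E,L)$. They identify
$\alpha_E(f\Gamma)$ with the bijection \eqref{eq:row}.

Next, the maps $B\Lotimes_\Gamma E\to B\Lotimes_\Gamma E'\to E'$, given by $h$
and by the action of $B$, are isomorphisms. For the first this is because
$B\Lotimes_\Gamma\Gamma f=Bf=0$, and for the second it follows from
\eqref{eq:ses} and $fE'=0$. They identify $\alpha_E(B)$ with the composite
\[
\sfH^*(B)\xrightarrow{\ \sim\ }\Hom^*(E',E')\xrightarrow{\ -\circ h\ }
\Hom^*(E,E'),
\]
which is bijective because $\Hom^*(L,E')=0$.
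\end{proof}

\begin{thm}[Raedschelders--Stevenson]\label{thm:main}
Let $A$ be a proper connective dg algebra over an algebraically closed field.
Then $A$ has a geometric realization $\Perf A\to\Db(\coh Y)$, where $Y$ is a
smooth projective scheme with a full exceptional collection.
\end{thm}

\begin{proof}
Proposition~\ref{prop:relative}, applied to the zero complex on $\Spec k$,
gives a tower $Y$ and $E\in\Db(Y,A)$ with $\alpha_E(A)$ bijective. Being a
tower, $Y$ is smooth and projective and has a full exceptional collection. The
exact functor
\[
-\Lotimes_AE\colon\Perf A\longrightarrow\Db(Y)
\]
is bijective on $\Hom^*(A,A)$, and $A$ generates $\Perf A$ as a thick
subcategory, so the functor is fully faithful. The bar complex defining it is a
dg functor from dg modules to complexes of sheaves, and it preserves
acyclicity. It therefore induces a dg functor between the dg quotients by
acyclic objects \cite{Dri04}, which are the standard enhancements.
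\end{proof}

\begin{rem}
Algebraic closedness entered only through the equality $\End(W)=k$, where $W$
is a simple $\sfH^0(A)$-module. The proof therefore works over any field $k$,
provided that every simple $\sfH^0(A)$-module has endomorphism ring $k$; this
condition is inherited by $B$. Connectivity was used to find $W$ and to make
the truncation in Lemma~\ref{lem:extend} finite and $\Gamma$-linear.
\end{rem}

\begin{rem}
Each step of the induction contributes one shifted line bundle $L$, and those
contributed by later steps lie in $X'^\perp$. By the second triangle in
\eqref{eq:E}, the image of $\Perf A$ is thus contained in the subcategory
generated by an exceptional collection of at most $\dim\sfH^*(A)$ line bundles.
\end{rem}

\subsection{An example}

The smallest case in which two steps are needed shows why the statement has to
be relative.

\begin{ex}
Let $A=k[x]/(x^2)$ with $|x|=-n\leq0$ and zero differential, and start from
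$M=0$ on $\Spec k$. Then $W=kx$, the space $N$ is spanned by the inclusion, and
$B=k$. We get $Q=L[1]$ and $F=L^\sharp$. The product $W\otimes N\to k$ in
$\Gamma$ is zero, so
\[
M'\cong L[-n]\oplus L[1].
\]
Lemma~\ref{lem:field} realizes $k$ over $M'$ by a shifted line bundle $L'$.
Condition (R1) says that $\Hom^*(L,L')=0$. Condition (R2) says that
$\Hom^*(L',L)\cong\Hom^*(M',L)$, so this space has a basis $\xi,\eta$ with
$|\xi|=-n$ and $|\eta|=1$. The complex realizing $A$ is the extension
$L\to eE\to L'$ with class $\eta$, and, up to a nonzero scalar, $x$ acts on it
as the composite
\[
eE\longrightarrow L'\xrightarrow{\ \xi\ }L[-n]\longrightarrow eE[-n].
\]
An arbitrary realization of $B$ would supply neither $\xi$ nor $\eta$.
\end{ex}

\end{document}
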